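\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\hl}{\widehat\ell}
\newcommand{\eps}{\epsilon}
\newcommand{\Mbar}{\overline M}
\newcommand{\Pf}{\mathrm{Pf}'}

\title{CHY-construction of All-Loop Integrands\\ from Regular Solutions of the Scattering Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a CHY formula for loop integrands at every loop order and every multiplicity $n\geq4$, including all non-planar contributions, in bi-adjoint $\phi^3$ theory, pure Yang--Mills theory and Einstein gravity. Up to terms that are scaleless in dimensional regularization, the $L$-loop integrand is obtained by sewing $L$ pairs of legs of the tree-level CHY-integrand and summing over the regular solutions of one set of scattering equations. No forward singularity has to be subtracted, and no diagram needs a separate weight. The main step is to show that, at any loop order, the singular solutions contribute only scaleless terms. This was previously known at one loop.
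\end{abstract}

\section{Introduction}

Cachazo, He and Yuan (CHY) showed that tree amplitudes of $N$ massless particles can be written as sums over the solutions of the \textbf{scattering equations} \cite{CHY1,CHY2,CHY3}
\begin{equation}
{\cal S}_a\equiv\sum_{b\neq a}\frac{s_{ab}}{z_{ab}}=0,\qquad s_{ab}=2K_a\cdot K_b,\qquad z_{ab}=z_a-z_b . \label{SE}
\end{equation}
The equations are the same for every theory, and the dynamics is carried by a rational function of the $z_a$, the CHY-integrand. The formula was proved for scalars and gluons in \cite{DG}, follows for gravitons from KLT orthogonality \cite{CHY1}, and has a worldsheet origin in ambitwistor strings \cite{MS}.

Geyer, Mason, Monteiro and Tourkine extended it to one loop by adding two punctures with opposite momenta, and proposed that $L$ such pairs describe $L$ loops \cite{GMMT1}. The loop integrand then looks like a forward limit of a tree amplitude \cite{BBBDF,HY}. This limit is singular: in some solutions of \eqref{SE} the two new punctures collide \cite{HY}. At one loop, Cachazo, He and Yuan showed that these singular solutions contribute terms homogeneous in the loop momentum, which can be discarded \cite{CHY4}.

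Less is known beyond one loop. Feng \cite{Feng} treated the all-loop equations as tree equations for null momenta in a higher dimension, and constructed the planar two-loop integrand of bi-adjoint $\phi^3$ theory. There the forward singularities are subtracted one family at a time, and diagrams with a repeated propagator need a separate construction. With maximal supersymmetry there are formulas at two loops \cite{GMMT2,GM} and for four points at three loops \cite{GMS3}; the degenerate two-loop solutions were studied in \cite{GMMT2}. Other constructions for scalar diagrams appear in \cite{GMZ,Gomez}. For two-loop Yang--Mills theory and gravity without supersymmetry, Geyer, Monteiro and Stark-Much\~ao proposed a double forward limit of tree diagrams, with diagram-dependent weights and with the divergent diagrams left out \cite{GMS}. They found that it does not lift straightforwardly to the sphere. All-loop planar gauge theory integrands have been obtained by other methods \cite{surface,Tao,ZHH}. To our knowledge, no CHY formula for pure Yang--Mills theory or gravity has been established beyond one loop.

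In this paper we prove such a formula at all loop orders (Theorem \ref{main}). Its main ingredient is Theorem \ref{sing}, which extends the result of \cite{CHY4} to any number of loops and any CHY-integrand. Thus the subtractions of \cite{Feng} are replaced by one rule: keep only the solutions with distinct punctures.

We also change the null vector assigned to a loop momentum. In place of a lift to higher dimension we project along a fixed null direction, and all trees then occur with equal weight. This projection is familiar from light-front perturbation theory and MHV diagrams \cite{Weinberg,BST}. The partial fraction step that goes with it is a variant of loop--tree duality \cite{Catani,CH,RSVW} and of the ${\cal Q}$-cut construction \cite{Qcut}.

Section 2 collects the tree-level facts we need. In section 3 we state the loop formula and analyze the solutions of the all-loop scattering equations. In section 4 we compare with Feynman diagrams and finish the proof. Section 5 counts the orderings that make up the planar $\phi^3$ integrand, and section 6 concludes.

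\section{Tree-level amplitudes}

\subsection{The CHY formula and the boundary of moduli space}

Let $M$ be the moduli space of $N$ distinct points on the sphere. In the gauge $(z_1,z_2,z_3)=(0,1,\infty)$ a CHY-integrand ${\cal I}$ is a polynomial in the $z_a$ and $1/z_{ab}$, and we write
\begin{equation}
\langle{\cal I}\rangle=\sum_{\rm solutions}\frac{\cal I}{J},\qquad J=\det\left(\frac{\partial{\cal S}_a}{\partial z_b}\right)_{a,b\geq4}. \label{CHY}
\end{equation}
At a multiple solution ${\cal I}/J$ is replaced by the Grothendieck residue. Let ${\rm PT}(\pi)=1/(z_{\pi_1\pi_2}\cdots z_{\pi_N\pi_1})$ and $C=\sum_{\pi\in S_N/Z_N}{\rm Tr}(T^{\pi_1}\cdots T^{\pi_N})\,{\rm PT}(\pi)$, and let $\Pf\Psi$ be the reduced Pfaffian of \cite{CHY2}. The tree amplitudes of bi-adjoint scalars, gluons and gravitons are given by \eqref{CHY} with
\begin{equation}
{\cal I}_N=C\,\widetilde C,\qquad C\,\Pf\Psi,\qquad \Pf\Psi\,\Pf\widetilde\Psi . \label{ints}
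\end{equation}
We absorb constants into ${\cal I}_N$, so that $\langle{\cal I}_N\rangle$ is exactly the sum of tree diagrams. A diagram means the product of its vertices and propagators.

A point of the Deligne--Mumford compactification $\Mbar$ is a tree of spheres. Each node separates a set $S$ of punctures from its complement, with $2\leq|S|\leq N-2$. We call $S$ a \emph{channel}, and the node carries momentum $K_S=\sum_{a\in S}K_a$. Put $s_S=\sum_{a<b\in S}s_{ab}=K_S^2$. The equations \eqref{SE} say that $dW=0$, where $W=\sum_{a<b}s_{ab}\log z_{ab}$. If $t_S$ are the parameters that smooth the nodes, then
\[
W=\sum_{\rm nodes}s_S\log t_S+\sum_{{\rm components}\ X}W_X+O(t),
\]
where $W_X$ is the potential for the special points (punctures and nodes) of $X$. Thus $dW$ is a section of the logarithmic cotangent bundle of $\Mbar$; see \cite{Mizera}. We call its zeros \textbf{stable solutions}. They are the curves for which
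\begin{equation}
s_S=0\ \text{ at every node},\qquad dW_X=0\ \text{ on every component}. \label{stable}
\end{equation}
A limit of stable solutions is a stable solution for the limiting kinematics. If no $s_S$ vanishes, the solutions form a compact subvariety of the affine variety $M$, so there are finitely many.

\subsection{Light-cone Feynman rules}

Fix a null vector $\eta$, and project any momentum to a null one by
\begin{equation}
\widehat q=q-\frac{q^2}{2\eta\cdot q}\,\eta . \label{hat}
\end{equation}
We call a function \emph{$\eta$-polynomial} if it is polynomial in the momenta apart from denominators $\eta\cdot q$. We use only two properties of a theory of massless bosons.
\begin{itemize}
\item[(A)] Its tree amplitudes in any dimension are $\langle{\cal I}_N\rangle$, with ${\cal I}_N$ polynomial in the scalar products of momenta and polarizations.
\item[(B)] Its vertices are polynomial, and its propagators have the form $\Pi(\widehat q\,)/q^2+\Xi(q)$. Here $\Pi$ is the projector on physical states, and $\Pi$ and $\Xi$ are $\eta$-polynomial.
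\end{itemize}
Property (B) is immediate for scalars, including the scalar effective theories of \cite{CHY3}. For gluons and gravitons it holds in the light-cone gauges $\eta^\mu A_\mu=0$ and $\eta^\mu h_{\mu\nu}=0$ \cite{Leib}. Indeed, let $e_I$ be an orthonormal basis of the vectors orthogonal to $q$ and $\eta$, and expand
\[
A=A_Ie_I+b\,\eta,\qquad h=h_{IJ}e_Ie_J+a_I(e_I\eta+\eta e_I)+b\,\eta\eta .
\]
With $\varphi=h_{II}$, the free actions are proportional to
\[
q^2A_IA_I-(\eta\cdot q)^2b^2,\qquad q^2(h_{IJ}h_{IJ}-\varphi^2)+2(\eta\cdot q)^2(b\varphi-a_Ia_I).
\]
On inverting them, only $A_I$ and the traceless part of $h_{IJ}$ acquire a pole in $q^2$. All other denominators are powers of $\eta\cdot q$. The projectors are
\begin{equation}
d^{\mu\nu}=g^{\mu\nu}-\frac{\widehat q^{\,\mu}\eta^\nu+\eta^\mu\widehat q^{\,\nu}}{\eta\cdot q},\qquad
\tfrac12\left(d^{\mu\rho}d^{\nu\sigma}+d^{\mu\sigma}d^{\nu\rho}\right)-\frac{d^{\mu\nu}d^{\rho\sigma}}{D-2}. \label{proj}
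\end{equation}
Ghost propagators have only the denominators $\eta\cdot q$, so they satisfy (B) with $\Pi=0$.

\section{All-loop scattering equations}

\subsection{The equations and the loop formula}

Let $n\geq4$ and $N=n+2L$. We label the punctures by $i=1,\dots,n$ and $r^\pm$ with $r=1,\dots,L$, and set
\begin{equation}
K_i=k_i,\qquad K_{r^\pm}=\pm\hl_r . \label{forward}
\end{equation}
The \textbf{$L$-loop scattering equations} are \eqref{SE} with these momenta. They have the form given in \cite{GMMT1,Feng}, with $\hl_r$ as the null vector attached to the loop momentum $\ell_r$. A solution is \textbf{regular} if all punctures are distinct. A stable solution with nodes is \textbf{singular}.

We take $D$ large, so that the scalar products obey no Gram relations. Integrands are rational functions of the scalar products and of $D$. Kinematics is called \emph{generic} if the independent scalar products are algebraically independent over $\mathbb Q$.

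To say which terms are scaleless, choose a non-empty set $R$ of loops and act on each $\ell_r$, $r\in R$, with one of the \emph{scalings}
\begin{equation}
\begin{aligned}
\text{soft:}&\quad\Lambda_\lambda\ell=\lambda\ell,\\
\text{collinear along }p:&\quad\Lambda_\lambda(\ell_+p+\ell_\perp+\ell_-\eta)=\ell_+p+\lambda\ell_\perp+\lambda^2\ell_-\eta .
\end{aligned}\label{scal}
\end{equation}
Here $p$ is some $k_i$, or $\pm\hl_s$ with $s\notin R$, and $\ell_\perp$ is orthogonal to $p$ and $\eta$. Both maps multiply the scalar product of two scaled vectors by $\lambda^2$, have determinant $\lambda^D$, and commute with \eqref{hat}. The collinear one fixes $p$ and every $\eta\cdot q$.

A rational function is \emph{$\Lambda$-finite} if the scaling $\Lambda_\lambda$ turns it into a Laurent polynomial in $\lambda$. It is then a sum of homogeneous terms. The integral of a term of degree $d$ equals $\lambda^{d+D|R|}$ times itself, and is zero in dimensional regularization. We call a function \textbf{scaleless} if it is a finite sum of terms, each $\Lambda$-finite for some scaling. We write $F\simeq F'$ if two integrands are related by scaleless terms and by changes of momentum routing in individual terms. This is the equivalence of \cite{CHY4,Qcut}, together with the collinear scaling that is responsible for the vanishing of massless on-shell self-energies.

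Let ${\cal F}_{n,L}$ be the Feynman integrand: the sum of all connected $L$-loop diagrams, with symmetry factors, omitting as usual tadpoles and self-energies on external legs. Self-energies on internal lines are kept. Let ${\cal I}_{n,L}$ be the tree integrand ${\cal I}_N$ at the momenta \eqref{forward}, with each pair $r^\pm$ sewn by contracting colors and summing over physical states with $\Pi(\hl_r)$.

\begin{theorem}\label{main}
In any theory satisfying (A) and (B), in particular in bi-adjoint $\phi^3$ theory, pure Yang--Mills theory and Einstein gravity, we have for all $n\geq4$ and $L\geq1$
\begin{equation}
{\cal F}_{n,L}\ \simeq\ \frac{1}{2^LL!}\,\frac{1}{\ell_1^2\cdots\ell_L^2}\sum_{\text{\rm regular solutions}}\frac{{\cal I}_{n,L}}{J}. \label{formula}
\end{equation}
\end{theorem}

The right-hand side is evaluated directly at forward kinematics, without a regulator. By Lemma \ref{finite} below it is a finite sum with $J\neq0$.

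\subsection{Classification of solutions}

Any $K_S$ is a sum of external momenta plus $\sum_rc_r\hl_r$ with $c_r\in\{0,\pm1\}$. Squaring it shows that, for generic kinematics, $K_S^2=0$ in only two cases:
\begin{itemize}
\item a \emph{tadpole channel}, with $K_S=0$;
\item a \emph{bubble channel}, with $K_S=\pm k_i$ or $\pm\hl_r$.
\end{itemize}
We call these the \textbf{forward channels}. We represent a forward channel by the side $S$ that consists of a non-empty set $R$ of complete pairs and, for a bubble, one more puncture of momentum $p$. Its scaling is the soft scaling of $R$ for a tadpole, and the collinear scaling of $R$ along $p$ for a bubble. In both cases
\begin{equation}
K_a\to\Lambda_\lambda K_a\quad(a\in S),\qquad K_a\to K_a\quad(a\notin S),\qquad K_S\to K_S. \label{action}
\end{equation}

By \eqref{stable}, all nodes of a singular solution are forward channels. Behind each special point of a component there are therefore $0$, $1$, $n-1$ or $n$ external legs. Call a component \emph{idle} if all its special points carry zero momentum. On any other component, delete the points of zero momentum, which do not appear in $W_X$. The resulting \emph{reduced component} is of one of two kinds.
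\begin{itemize}
\item The \emph{core} carries $k_1,\dots,k_n$ and possibly some pairs $\pm\hl_r$.
\item A \emph{paired sphere} carries $\pm p_1,\dots,\pm p_g$ with $g\geq1$. The $p$'s are distinct vectors $\hl_r$ and at most one $k_i$.
\end{itemize}
There is exactly one core. To see this, orient every node towards the side with at least $n-1$ external legs. Each component has at most one outgoing node, so the tree has a unique sink.

\begin{lemma}\label{finite}
For generic kinematics, the scattering equations of a reduced component have finitely many solutions up to M\"obius transformations. Those of a core are simple.
\end{lemma}

\begin{proof}
Write $x_r,y_r$ for the positions of a pair. For a core, in the gauge $(0,1,\infty)$, suitable values of the invariants give $W=\log z_i$, $W=\log(x_r/y_r)$ and $W=\log\big((x_r-1)/(y_r-1)\big)$. Their differentials span the cotangent space, because $x_r\neq y_r$. By Sard's theorem, $dW$ has only simple zeros for generic invariants.

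For a paired sphere with $g=1$ there is one configuration. For $g\geq2$,
\[
W=\sum_{r<s}b_{rs}\log\chi_{rs},\qquad\chi_{rs}=\frac{(x_r-x_s)(y_r-y_s)}{(x_r-y_s)(y_r-x_s)}\neq1,
\]
where the $b_{rs}=2p_r\cdot p_s$ are independent. Let $V$ be an irreducible component of the variety of pairs $(b,\text{solution})$ that dominates $b$-space. On $V$ we have $dW=\sum\log\chi_{rs}\,db_{rs}$, hence $\sum d\log\chi_{rs}\wedge db_{rs}=0$. At a general point of $V$ the $db_{rs}$ are independent. Contracting with a vector tangent to the fiber shows that every $\chi_{rs}$ is constant on each component of a generic fiber.

It remains to see that the $\chi_{rs}$ leave finitely many configurations. Put $(x_1,y_1,x_2)=(0,\infty,1)$. Then $x_r=\chi_{1r}y_r$, which fixes $y_2$. For $r\geq3$, $\chi_{2r}$ becomes a rational function of $y_r$ that equals $1$ at $y_r=0$. It takes any value other than $1$ finitely often.
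\end{proof}

We now assign a \textbf{type} $\tau$, and with it a scaling, to each singular solution.
\begin{itemize}
\item \emph{Soft type.} If there are tadpole nodes, cutting all of them partitions the punctures into at least two \emph{blocks}. One block contains all external legs, and the others consist of complete pairs. The type is this partition. Its scaling is the soft scaling of one chosen block without external legs.
\item \emph{Collinear type.} If there are no tadpole nodes, the type is the set of bubble channels $S_1,\dots,S_m$ of the nodes on the core. Its scaling is that of $S_1$.
\end{itemize}
Let $Z_\tau\subset\Mbar$ be the set of singular solutions of type $\tau$, and let $s(\lambda)$ be the kinematics obtained by applying the scaling of $\tau$. We need two properties.

\emph{Invariance.} On each component of a curve of type $\tau$ with only forward nodes, the scaling multiplies all invariants by the same factor, $\lambda^2$ or $1$. For any $\lambda\neq0$, such a curve is therefore a stable solution for $s(\lambda)$ if and only if it lies in $Z_\tau$.

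\emph{Compactness.} For a collinear type, $Z_\tau$ is finite by Lemma \ref{finite}. For a soft type it is infinite, since tadpole nodes can move freely, but it is still compact. Indeed, take a block with at least four punctures and forget all other punctures. What remains is glued from reduced components and has no tadpole node, so it belongs to a finite list of curves. Along a convergent sequence in $Z_\tau$ this curve is eventually constant. Hence no tadpole node of the limit splits the block. A block with one pair cannot be split by a tadpole node either. Since nodes persist in a limit, different blocks stay separated, and the limit has type $\tau$.

\subsection{Contribution of the singular solutions}

We move away from the forward limit by
\begin{equation}
s_{ab}\to s_{ab}+\eps\,\sigma_{ab}. \label{reg}
\end{equation}
The $\sigma_{ab}=\sigma_{ba}$ are rational numbers with $\sum_{b\neq a}\sigma_{ab}=0$ and with $\sigma_S=\sum_{a<b\in S}\sigma_{ab}\neq0$ for every channel. For small $\eps\neq0$ there are finitely many solutions, and each tends to a stable solution as $\eps\to0$. Let $f$ be a polynomial in the $z_a$ and $1/z_{ab}$ with rational coefficients. Sorting the solutions by their limits gives
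\begin{equation}
\langle f\rangle(\eps)=\langle f\rangle_{\rm reg}(\eps)+\sum_\tau\langle f\rangle_\tau(\eps). \label{split}
\end{equation}
By Lemma \ref{finite} the first term is analytic at $\eps=0$, where it equals the sum of $f/J$ over the regular solutions.

\begin{theorem}\label{sing}
Each $\langle f\rangle_\tau(\eps)$ is a Laurent series in $\eps$. Its coefficients are rational functions of the invariants, and they are $\Lambda$-finite for the scaling of $\tau$.
\end{theorem}

A pole in $\lambda$ could arise only if a solution of another kind ran into $Z_\tau$. Such collisions do occur at special kinematics, and they cause the spurious one-loop poles of \cite{CHY4}. The next lemma says that the scaling of $\tau$ never leads to one. The soft case uses the idea of Newton non-degeneracy \cite{Kou}.

\begin{lemma}\label{isolated}
The following holds for almost all kinematics. Let $\xi\in Z_\tau$ and $\lambda_0\in\mathbb C^*$. If $(\xi',\lambda)$ is close enough to $(\xi,\lambda_0)$ and $\xi'$ is a stable solution for $s(\lambda)$, then $\xi'\in Z_\tau$.
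\end{lemma}

\begin{proof}
The nodes of $\xi'$ are among those of $\xi$. By invariance it is enough to show that $\xi'$ has type $\tau$.

\medskip\noindent\textbf{Collinear type.}
Take a node on the core, at position $z_0$, with channel $S$ and momentum $p$. Near $\xi$ write $z_a=z_0+tw_a$ for $a\in S$. Here $w$ is a coordinate on the adjacent component $X$, with the node at $w=\infty$. Since $s_S=0$,
\[
t\,\partial_tW=t\sum_{a\in S,\,b\notin S}\frac{s_{ab}w_a}{z_0+tw_a-z_b}.
\]
At $\xi$ the sum equals
\[
G_S=2Q\cdot P,\qquad Q=\sum_{a\in S}K_aw_a,\qquad P=\sum_{b\notin S}\frac{K_b}{z_0-z_b}.
\]
If $G_S\neq0$ at $\lambda_0$, nearby stable solutions have $t=0$. So it suffices to prove this for every node on the core.

The component $X$ has at least three special points, so it carries a pair $\pm\hl_r$ with $r\in R$, at points $x_r\neq y_r$. Choose two external legs $i,j\notin S$. Shift $\hl_r\cdot k_i$ by $\delta$ and $\hl_r\cdot k_j$ by $-\delta$. No component of $\xi$ has equations that depend on $\delta$, while $G_S$ changes by
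\[
2\delta\,(x_r-y_r)\left(\frac1{z_0-z_i}-\frac1{z_0-z_j}\right).
\]
The coefficient of $\delta$ is nonzero, and there are finitely many $\xi$. Hence $G_S\neq0$ at $\lambda=1$ for almost all kinematics.

The scaling of $S_1$ does not change $G_S$ for $S\neq S_1$. For $S=S_1$ it fixes $P$ and sends $Q$ to $\Lambda_\lambda Q$. The scattering equations at the two sides of the node are $p\cdot P=0$ and $p\cdot Q=0$. The second gives $Q=Q_+p+Q_\perp$, and the first then gives $\Lambda_\lambda Q\cdot P=\lambda\,Q\cdot P$. Thus $G_{S_1}\to\lambda G_{S_1}$, which is nonzero for every $\lambda\neq0$.

\medskip\noindent\textbf{Soft type.}
Call a maximal connected union of tadpole nodes and idle components of $\xi$ a \emph{gap}. A gap meets $j\geq2$ other components $X_1,\dots,X_j$, at points $q_1,\dots,q_j$. These components belong to different blocks. Removing the gap divides the punctures into sets $A_1,\dots,A_j$, each of total momentum zero.

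\emph{Step 1: the potential near a gap.}
Choose an idle component of the gap as root. If the gap is a single node, first insert an auxiliary sphere there. Attach every other idle component to its parent by $z_{\rm parent}=v+t\,z_{\rm child}$. Attach $X_\alpha$ by $z_{\rm parent}=v+t_\alpha/(w-q_\alpha)$, where $w$ is a coordinate on $X_\alpha$ in which all special points are finite. Each node of the gap has its own $v$ and $t$. Together with the remaining parameters of the branches, these cover a neighborhood of $\xi$, with some redundancy. In the root coordinate,
\[
z_a=u_\alpha+\rho_\alpha\zeta_a,\qquad\zeta_a=\frac1{w_a-q_\alpha}\qquad(a\in A_\alpha).
\]
The $\zeta_a$ are bounded, and $\rho_\alpha$ is the product of the $t$'s from the root to $X_\alpha$. The difference $u_{\alpha\beta}=u_\alpha-u_\beta$ is the product of the $t$'s common to $\rho_\alpha$ and $\rho_\beta$, times $v_{\alpha\beta}+O(t)$. Here $v_{\alpha\beta}\neq0$ is the difference of the two positions $v$ at which the paths separate.

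The terms of $W$ internal to $A_\alpha$ are M\"obius invariant, so they do not depend on $t,v,q$. The terms linking $A_\alpha$ and $A_\beta$ add up to
\[
W_{\alpha\beta}=\sum_{a\in A_\alpha,\,b\in A_\beta}s_{ab}\log\left(1+\frac{\rho_\alpha}{u_{\alpha\beta}}\zeta_a-\frac{\rho_\beta}{u_{\alpha\beta}}\zeta_b\right).
\]
Both ratios are $O(t)$. Since each set has zero momentum, $W_{\alpha\beta}$ vanishes when either ratio does. Let $t^{\alpha\beta}$ be the product of the $t$'s on the path from $X_\alpha$ to $X_\beta$. Expanding the logarithm gives $W_{\alpha\beta}=t^{\alpha\beta}H_{\alpha\beta}$ with $H_{\alpha\beta}$ holomorphic. When $t=0$ and the $w_a$ have their values at $\xi$, it reduces to
\[
G_{\alpha\beta}(v,q)=\frac{2\,Q_\alpha(q_\alpha)\cdot Q_\beta(q_\beta)}{v_{\alpha\beta}^2},\qquad Q_\alpha(q)=\sum_{a\in A_\alpha}\frac{K_a}{w_a-q}.
\]
The vector $Q_\alpha(q)$ depends only on the reduced component of $X_\alpha$, and involves only momenta of its block.

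\emph{Step 2: the leading terms have no critical points.}
For a non-empty set $E$ of pairs $\alpha<\beta$, put
\[
F_E(t,v,q)=\sum_{\alpha\beta\in E}t^{\alpha\beta}G_{\alpha\beta}(v,q).
\]
Its domain is given by nonzero $t$'s, distinct $v$'s on each sphere, and $q_\alpha$ away from the marked points of the reduced component. We claim that $F_E$ has no critical point for almost all kinematics.

Regarded as a formal combination of momenta, $Q_\alpha(q)$ never vanishes. On a paired sphere the coefficient of $p_1$ is $1/(x_1-q)-1/(y_1-q)\neq0$. On the core the coefficients of the $k_i$ are not all equal. Now the scalar products between different blocks are free parameters that enter no equation of a reduced component. At each point of its domain, $F_E$ is a nonzero linear function of these parameters. By Sard's theorem, $0$ is a regular value of $F_E$ for almost all of them. But $F_E$ is homogeneous of degree two in $t_1,\dots,t_j$, so it vanishes at any critical point. This proves the claim.

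Only finitely many functions $F_E$ need be considered. There are finitely many gap shapes and sets $E$, and finitely many reduced components by Lemma \ref{finite}. A change of coordinate on $X_\alpha$ multiplies $Q_\alpha$ by a Jacobian, which is absorbed in $t_\alpha$, so two charts per reduced component suffice.

Finally, the soft scaling of a block multiplies at most one $Q_\alpha$ by $\lambda$. This too is absorbed in $t_\alpha$. So the claim holds at $s(\lambda_0)$ for \emph{every} $\lambda_0\neq0$.

\emph{Step 3: the blocks stay separated.}
Suppose a sequence of stable solutions $(\xi',\lambda)$ tends to $(\xi,\lambda_0)$, with $\kappa=\max|t^{\alpha\beta}|\neq0$ for some gap. Pass to a subsequence along which all $t^{\alpha\beta}/\kappa$ converge, and let $E\neq\emptyset$ be the set of pairs with nonzero limit. Division by $\kappa$ amounts to rescaling $t_1,\dots,t_j$. The image of the monomial map $t\mapsto(t^{\alpha\beta})_{\alpha\beta\in E}$ is a closed subgroup of $(\mathbb C^*)^E$. Hence the nonzero limits equal $t_*^{\alpha\beta}$ for some $t_*$ with no zero entry.

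At a stable solution, the derivatives $t\partial_t$, $\partial_v$ and $\partial_q$ of $\sum t^{\alpha\beta}H_{\alpha\beta}$ vanish. Divide these equations by $\kappa$ and take the limit, using $t\partial_tH_{\alpha\beta}\to0$. We obtain a critical point of $F_E$ with $t=t_*$, contrary to Step 2.

Thus all $t^{\alpha\beta}$ vanish for every gap. The path between two blocks of $\xi$ crosses a gap, so it still contains a tadpole node in $\xi'$. Therefore $\xi'$ has the same blocks as $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sing}]
Let $\mathbb F$ be the field generated over $\mathbb Q$ by the invariants. The solutions of the deformed equations are Puiseux series in $\eps$ over the algebraic closure of $\mathbb F$. Conjugating their coefficients, or the root of $\eps$, permutes them without changing the nodes of their limits. Hence $\langle f\rangle_\tau$ is a Laurent series with coefficients in $\mathbb F$. Let $c$ be one of these coefficients.

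Take generic kinematics for which Lemma \ref{isolated} holds, and fix $\lambda_0\neq0$. Since $Z_\tau$ is compact, it has an open neighborhood $U\subset\Mbar$ with two properties. The closure $\overline U$ meets only the boundary divisors of forward channels. For all $\lambda$ near $\lambda_0$, the stable solutions for $s(\lambda)$ in $\overline U$ are exactly the points of $Z_\tau$.

For $(\lambda,\eps)$ near $(\lambda_0,0)$, the deformed $dW$ then has no zero on $\partial U$. For $\eps\neq0$ it has no nodal zero in $U$ either, because $s_S=\eps\sigma_S\neq0$ in forward channels. Its zeros in $U$ form a compact analytic subset of $M$, and so are finite in number. The sum of their residues is holomorphic in $(\lambda,\eps)$ for $\eps\neq0$, since no zero can enter or leave $U$ \cite[Ch.~5]{GH}. By Cauchy's formula, its Laurent coefficients in $\eps$ are holomorphic in $\lambda$ near $\lambda_0$.

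For all but countably many $\lambda$ the kinematics $s(\lambda)$ is generic, and then this sum is $\langle f\rangle_\tau$. So the rational function $\lambda\mapsto c(s(\lambda))$ has no pole at $\lambda_0$. As $\lambda_0\neq0$ was arbitrary, it is a Laurent polynomial. This holds for almost all kinematics, and therefore identically.
\end{proof}

\section{All-loop CHY-integrands}

Call a tree diagram with $N$ legs \emph{good} if none of its internal lines is a forward channel. Let ${\cal T}$ be the sum of all good tree diagrams at the momenta \eqref{forward}, with the pairs sewn. We reduce both sides of \eqref{formula} to ${\cal T}$.

\subsection{Analysis of Feynman diagrams}

Let $\Gamma$ be a diagram of ${\cal F}_{n,L}$, with edge momenta $q_e$. By (B) its integrand is ${\cal N}/\prod_eq_e^2$ with ${\cal N}$ $\eta$-polynomial. To separate repeated propagators we replace the denominators by $D_e=q_e^2-\eps\mu_e$, with generic numbers $\mu_e$. The original integrand is the coefficient of $\eps^0$.

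Write $\ell_r=\hl_r+\omega_r\eta$ and hold the $\hl_r$ fixed. Then ${\cal N}$ is a polynomial in $\omega\in\mathbb C^L$. Each $D_e$ is affine in $\omega$, with linear part $2(\eta\cdot q_e)\sum_rc_{er}\omega_r$, where $c_{er}$ is the coefficient of $\ell_r$ in $q_e$. The linear parts of $L$ edges form a basis exactly when these edges are the complement of a spanning tree $T$. Let $\omega_T$ be the point where their $D_e$ vanish.

Cutting these edges gives a tree diagram $\Gamma_T$ with $N$ legs. Use the routing in which the cut edges carry $\ell_1,\dots,\ell_L$. At $\omega_T$ their momenta are $\hl_r+\eps\mu_r\eta/(2\eta\cdot\ell_r)$. So an edge $e\in T$ with channel $S$ has
\begin{equation}
D_e(\omega_T)=K_S^2+\eps\left(\sum_rc_{er}\,\mu_r\,\frac{\eta\cdot q_e}{\eta\cdot\ell_r}-\mu_e\right), \label{cutD}
\end{equation}
which is not identically zero.

\begin{lemma}\label{PF}
We have
\begin{equation}
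\frac{\cal N}{\prod_eD_e}=\sum_T\frac{{\cal N}(\omega_T)}{\prod_{e\notin T}D_e\ \prod_{e\in T}D_e(\omega_T)}+{\cal R}, \label{pf}
\end{equation}
where ${\cal R}$ is regular and scaleless at $\eps=0$.
\end{lemma}

\begin{proof}
If the denominators of a term contain a basis, expand its numerator as a polynomial in the $D_e$ of that basis. This introduces only denominators $\eta\cdot q_e$, and each non-constant monomial cancels a $D_e$. Repeating the step leaves terms of two kinds, all with $\eta$-polynomial numerators.

In the first kind the denominators contain no basis. These terms make up ${\cal R}$. The edges absent from the denominator contain a cycle, and we choose a routing in which $\ell_1$ flows around this cycle only. The term is then $\eta$-polynomial in $\ell_1$, hence $\Lambda$-finite for the collinear scaling of $\ell_1$ along $k_1$.

In the second kind the numerator is independent of $\omega$, and the denominators contain the complement of some $T$. If a further $D_e$ is present, there is a relation
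\[
D_e-\sum_{b\notin T}\gamma_bD_b=D_e(\omega_T)\neq0
\]
with $\omega$-independent $\gamma_b$. Inserting it cancels one denominator in each resulting term. Each term still contains a basis, since $e$ can replace $b$ when $\gamma_b\neq0$. We end with $\sum_Ta_T/\prod_{e\notin T}D_e$, where the $a_T$ are independent of $\omega$. To find $a_T$, multiply the whole identity by $\prod_{e\notin T}D_e$ and let $\omega\to\omega_T$. All other terms vanish by \eqref{cutD}, which gives \eqref{pf}.
\end{proof}

The two-loop sunrise, with $q_1+q_2+q_3=P$, shows how equal weights arise. Put $\Delta=\sum_iq_i^2/(\eta\cdot q_i)$. Then $(P-\widehat q_1-\widehat q_2)^2=(\eta\cdot q_3)\Delta$, and so
\[
\frac1{q_1^2q_2^2q_3^2}=\frac1{q_1^2q_2^2\,(P-\widehat q_1-\widehat q_2)^2}+\text{cyclic}.
\]
The three cuts add up to one copy of the diagram. In \cite{Feng,GMS} the mixed propagator is left undeformed, so a single cut already reproduces it, and one must either select cuts or weight them.

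\subsection{Special Feynman diagrams}

Trees with a forward channel are all handled by one observation.

\begin{lemma}\label{special}
Let a tree diagram have a forward channel $S$, with scaling $\Lambda$. For every line of the tree, internal or external, with momentum $K$, both $K^2$ and $\eta\cdot K$ are homogeneous under $\Lambda$.
\end{lemma}

\begin{proof}
One side of the line is either contained in $S$ or disjoint from $S$. By \eqref{action}, $K$ goes to $\Lambda_\lambda K$ or stays fixed.
\end{proof}

Now take the coefficient of $\eps^0$ in \eqref{pf}. If $\Gamma_T$ is good, we may simply set $\eps=0$. The numerator of each cut edge becomes $\Pi(\hl_r)$, and we get the sewn tree $\Gamma_T$ divided by $\prod_r\ell_r^2$. Diagrams with ghosts give zero here, since every ghost loop contains a cut edge.

If $\Gamma_T$ is not good, it has a bubble channel; a tadpole channel would be a zero-momentum line of $\Gamma$, which we excluded. Under the corresponding collinear scaling, the bracket in \eqref{cutD} and all $\eta\cdot q_e$ are invariant. The $\ell_r^2$ are homogeneous, and so are the $K_S^2$ by Lemma \ref{special}. These are the only denominators in the expansion in $\eps$, so each coefficient is scaleless. Hence
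\begin{equation}
\Gamma\ \simeq\sum_{T:\ \Gamma_T\ {\rm good}}\frac{\Gamma_T}{\ell_1^2\cdots\ell_L^2}. \label{graph}
\end{equation}
This includes diagrams with repeated propagators: a cut through a repeated propagator produces a bubble channel and drops out.

There are $2^LL!$ ways to label and orient the cut edges. A diagram together with a spanning tree and such a labeling is the same thing as a tree with $N$ labeled legs. Such a tree has no automorphisms, so ${\rm Aut}\,\Gamma$ acts freely on these choices. Moreover, every good tree sews to a diagram of ${\cal F}_{n,L}$, because a tadpole or an external self-energy would give it a forward channel. Summing \eqref{graph} with weights $1/|{\rm Aut}\,\Gamma|$ we find
\begin{equation}
{\cal F}_{n,L}\simeq\frac1{2^LL!}\,\frac{\cal T}{\ell_1^2\cdots\ell_L^2}. \label{FT}
\end{equation}

\subsection{The construction of the CHY-integrand}

To use (A) we realize the deformation \eqref{reg} by on-shell momenta. Choose complex null vectors $\nu_0,\nu_1,\dots,\nu_N$ orthogonal to $\eta$, to all momenta and to the external polarizations. This is possible because $D$ is large. We require $\sum_{a=1}^N\nu_a=0$ and fixed rational scalar products, with $\nu_S^2\neq0$ and $\nu_0\cdot\nu_S\neq0$ for every channel. Put
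\[
K_a(\eps)=K_a+\sqrt\eps\,\nu_a,\qquad\eta(\eps)=\eta+\sqrt\eps\,\nu_0 .
\]
These vectors are null, momentum is conserved, and \eqref{reg} holds with $\sigma_{ab}=2\nu_a\cdot\nu_b$. The external polarizations remain physical. We sew the legs $r^\pm$ with the product $\Pi(K_{r^+}(\eps))\,\Pi(K_{r^-}(\eps))$, defined with $\eta(\eps)$. It projects both legs on physical states, and it tends to $\Pi(\hl_r)$.

Let ${\cal A}(\eps)$ be the tree amplitude sewn in this way. We compute its coefficient ${\cal A}_0$ of $\eps^0$ in two ways.

\medskip\noindent\textbf{From Feynman diagrams.}
Use the light-cone gauge of $\eta(\eps)$. The good trees are regular at $\eps=0$ and give ${\cal T}$. In any other tree the denominators are $K_S^2+\eps\nu_S^2$ and $\eta\cdot K_S+\eps\,\nu_0\cdot\nu_S$, where $K_S$ is the momentum of one of its lines. By Lemma \ref{special}, all its Laurent coefficients are scaleless. So ${\cal A}_0-{\cal T}$ is scaleless.

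\medskip\noindent\textbf{From the CHY formula.}
By (A), ${\cal A}(\eps)$ is a finite sum $\sum_kc_k(\eps)\langle f_k\rangle(\eps)$, with $f_k$ as in \eqref{split} and $\sum_kc_k(0)f_k={\cal I}_{n,L}$. The $c_k$ are regular at $\eps=0$. Their Taylor coefficients are polynomial in the momenta and in the $1/(\eta\cdot\ell_r)$, so they are $\Lambda$-finite for every scaling. By Theorem \ref{sing}, each singular type contributes a scaleless term to ${\cal A}_0$.

\medskip
Comparing the two computations gives
\begin{equation}
\sum_{\rm regular\ solutions}\frac{{\cal I}_{n,L}}{J}={\cal T}+\text{scaleless terms}. \label{RT}
\end{equation}
The factor $1/\prod_r\ell_r^2$ is homogeneous under every scaling. So \eqref{FT} and \eqref{RT} prove Theorem \ref{main}. \qed

\medskip
The formula has two further properties. First, by \eqref{RT}, any spurious pole of the regular sum belongs to the scaleless terms. Second, on a solution with distinct punctures $\Pf\Psi$ is gauge invariant in every leg \cite{CHY2}, including the sewn ones. So for gluons and gravitons the right-hand side of \eqref{formula} obeys the Ward identities exactly, before integration, and depends on $\eta$ only through the $\hl_r$.

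\section{Counting of planar orderings}

We now specialize to the color-ordered planar $\phi^3$ integrand, whose two-loop case is the subject of \cite{Feng}. For a cyclic ordering $\pi$, the sum of cubic trees planar with respect to $\pi$ is $(-1)^{N-3}\langle{\rm PT}(\pi)^2\rangle$ \cite{CHY2,DG}. The derivation of \eqref{RT} applies to each $\pi$ separately, and \eqref{graph} applies to each diagram.

Draw such a tree in a disk, and join $r^+$ to $r^-$ outside the disk. The result is planar, with legs $1,\dots,n$ in order on one face, exactly when:
\begin{itemize}
\item the external legs appear in $\pi$ in the order $1,\dots,n$;
\item no two pairs interlace, and no pair separates two external legs.
\end{itemize}
Thus between consecutive external legs the loop punctures form a balanced sequence of brackets. Each pattern of brackets has $2^LL!$ labelings, which differ by a change of routing. Let ${\cal O}_{n,L}$ contain one labeling of each pattern. Ribbon graphs with labeled legs have no automorphisms, so
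\begin{equation}
{\cal F}^{\rm planar}_{n,L}\simeq\frac{(-1)^{n+1}}{\ell_1^2\cdots\ell_L^2}\sum_{\rm regular\ solutions}\frac1J\sum_{\pi\in{\cal O}_{n,L}}{\rm PT}(\pi)^2. \label{planar}
\end{equation}
The number of patterns is the coefficient of $x^L$ in the $n$-th power of the Catalan generating function,
\[
|{\cal O}_{n,L}|=\frac{n}{n+2L}\binom{n+2L}{L}.
\]

For $L=1$ we get the $n$ orderings of \cite{BBBDF,HY}. For $L=2$ there are $n(n+3)/2$. Of these, $n(n-1)/2$ have the two pairs in different places and $n$ have them side by side. These are the orderings ${\cal O}_{jk}$ and ${\cal O}_j$ of \cite{Feng}. The remaining $n$ have one pair nested in the other, and they account for cuts of the mixed propagator. Each ordering contributes a single squared Parke--Taylor factor, with no subtraction terms, and the reducible diagrams are already included.

\section{Conclusion}

We have shown that the tree-level CHY-integrands of scalars, gluons and gravitons determine the loop integrands at all orders through the single formula \eqref{formula}. The forward singularities are carried by solutions on the boundary of moduli space. Each family of these is preserved by a soft or collinear scaling, and its contribution is therefore scaleless. This answers the questions raised in \cite{Feng} about higher loops, non-planar diagrams, and the forward singularities of Yang--Mills theory and gravity.

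Like its one-loop predecessor \cite{CHY4}, the result is an identity of rational integrands modulo scaleless terms. We have proved it for massless bosons and for kinematics free of Gram relations. We have not given an $i0$ prescription for integrating the right-hand side of \eqref{formula} directly. In particular, it is not a phase-space representation of the kind studied in \cite{CH,RSVW}. Finding such a contour, and including fermions and masses, remain open.

\end{document}
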